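\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Minimal energy and surface area]{Minimal logarithmic energy and surface area: the sphere is extremal for every number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Logarithmic energy, Riesz energy, Fekete points, Surface area, Capacity, Isoperimetric inequality}
\subjclass{Primary 31B15, 52A40; Secondary 31C45, 70F10, 78A30}

\begin{document}

\begin{abstract}
We prove that among convex surfaces in $\R^3$ of a given area, the sphere has the largest minimal $N$-point logarithmic energy, for every $N$. The same holds among all compact sets when area means the least area $P(K)$ of an enclosing surface. This gives the sharp bound $P(K)\le \pi e\,\Cp_0(K)^2$ for logarithmic capacity in space. In $\R^n$ the theorem holds for the Riesz kernel $1/r^s$ if and only if $s\le n-3$, so the logarithmic kernel in $\R^3$ is the borderline case. The method also shows that, for every $N$, the ball has the largest Thomson energy among conductors of given electrostatic capacity. The proof compares an optimal configuration with the level sets of a $p$-harmonic function and then lets $p\to1$.
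\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, $N\ge2$ and $s\ge0$. The {\em Riesz $s$-energy} of distinct points $x_1,\dots,x_N\in\R^n$ is
$$
\sum_{i\ne j}k_s(x_i,x_j),\qquad
k_s(x,y):=\begin{cases}|x-y|^{-s},& s>0,\\ \log(1/|x-y|),& s=0.\end{cases}
$$
Its infimum over points of a compact set $K$ is the {\em $N$-point $s$-energy} $\mathcal E_s(K,N)$. On the unit sphere in $\R^3$, the case $s=1$ is Thomson's problem and the case $s=0$ is the subject of Smale's seventh problem \cite{S}. As $N\to\infty$, the quotient $\mathcal E_s(K,N)/N^2$ tends to the infimum $V_s(K)$ of
$$
I_s(\mu):=\iint k_s(x,y)\,d\mu(x)\,d\mu(y)
$$
over probability measures $\mu$ on $K$ (see \cite[Chapter 4]{BHS} or \cite{L}). The {\em $s$-capacity} is $\Cp_s(K):=V_s(K)^{-1/s}$ for $s>0$, and $\Cp_0(K):=\exp(-V_0(K))$.

Optimal logarithmic points in $\R^3$ need not spread over the whole of a surface. Hardin, Saff and Stahl \cite{HSS} proved that on a set of revolution their limit distribution lives on the outermost part; on a torus it misses the entire inner half. It is then natural to ask what geometric quantity controls the energy of a general surface, and how that energy compares with the energy of the sphere.

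In the plane such a comparison comes from conformal mapping (cf.\ \cite[Chapter 11]{Pom}). Suppose $f(z)=cz+\cdots$, $c>0$, maps the exterior of the unit disk onto the exterior of a continuum $K$. The mean of $\log|f(e^{i\theta}a)-f(e^{i\theta}a')|$ over $\theta$ equals $\log(c|a-a'|)$. Hence $K$ has no more $N$-point energy than the disk of radius $c$. In space there is no such map.

In this paper we show that the comparison nevertheless holds in space, and that it can be made in terms of area. Define the {\em enclosing area}
$$
P(K):=\inf\{\area(\partial\Omega)\mid \Omega\supset K \text{ bounded and open, with smooth boundary}\}.
$$
For a convex body, or for its boundary, this is the usual surface area. We prove (Theorem~\ref{thm:area}) that if $B$ is a ball whose boundary has area $P(K)$, then
\begin{equation}\label{main}
\mathcal E_s(K,N)\le \mathcal E_s(B,N)\qquad\text{for all $N\ge2$ and $0\le s\le n-3$.}
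\end{equation}
No regularity or symmetry of $K$ is assumed, and the optimal configurations on the sphere need not be known. In $\R^3$, letting $N\to\infty$ gives
\begin{equation}\label{pie}
P(K)\le \pi e\,\Cp_0(K)^2,
\end{equation}
with equality for balls. The range of $s$ is exact: for every $s>n-3$, inequality (\ref{main}) fails for some smooth convex surface and all large $N$ (Theorem~\ref{thm:sharp} and the remark after it).

We deduce (\ref{main}) from a family of inequalities in which $K$ and $B$ have the same variational $p$-capacity (Theorem~\ref{thm:p}). The case $p=2$ reaches the Coulomb kernel. For every compact $K\subset\R^3$ and every $N$ it gives
\begin{equation}\label{thomson}
\mathcal E_1(K,N)\le \frac{\mathcal E_1(S^2,N)}{\Cp_1(K)} .
\end{equation}
All of these inequalities come from a substitute for the conformal map, namely a random map from $B$ into $K$ that does not increase the expected interaction of any pair of points (Corollary~\ref{cor:map}).

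Earlier results in space concern the two ends $N=2$ and $N=\infty$. For $N=2$ our inequalities are isodiametric inequalities for area and for $p$-capacity. These follow from Brunn--Minkowski inequalities, for capacity from those of Borell \cite{Bor} and Colesanti and Salani \cite{CS} (extended to all compact sets by Akman \cite{Ak}). For $N=\infty$, the problem of minimizing capacity at given surface area goes back to P\'olya and Szeg\H o \cite{PS}. For the Coulomb kernel in $\R^3$ they observed that the ball is not a minimizer and conjectured that the flat disk is; see \cite{CFG}, and \cite{LXZ} for a recently announced proof. Thus $\R^3$ behaves differently at $s=0$ and $s=1$, and Theorem~\ref{thm:sharp} shows that the change takes place exactly at $s=0$. For capacities at given volume see \cite{PS,W} and the problem list in \cite{Lau}; for ratios of two capacities see \cite{CL,De}. To our knowledge (\ref{main}) and (\ref{thomson}) are new for general $N$, and (\ref{pie}) is new even for convex bodies.

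Several ingredients of the proof have precedents. Applying the maximum principle to a function of several points is the method of \cite{Ko,CS}. Summing second variations over a family of ambient vector fields is a device of Lawson and Simons \cite{LS}. The weighting of normal against tangential displacements is the one in the random walk of Peres and Sheffield \cite{PSh} for the $p$-Laplacian. Riesz potentials were related to that operator by Crandall and Zhang \cite{CZ}, and the passage $p\to1$ follows \cite{Mo,AFM}. The step on which our proof turns is to displace all $N$ points at once by the vectors $A\nabla u/|\nabla u|^2$, where $u$ is $p$-harmonic and the matrix $A$, either the identity or antisymmetric, is the same for every point.

\section{Preliminaries}

From now on $B$ denotes the closed unit ball of $\R^n$, $n\ge 3$, and $\omega$ denotes the area of $S^{n-1}=\partial B$.

\subsection{Mean distances}
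It costs nothing to allow weights. Fix $w_{ij}=w_{ji}>0$ for $i\ne j$, with $\sum_{i\ne j}w_{ij}=1$. For $x=(x_1,\dots,x_N)\in(\R^n)^N$ put
$$
D(x):=\Big(\sum_{i\ne j}w_{ij}|x_i-x_j|^{-s}\Big)^{-1/s}\quad(s>0),\qquad
D(x):=\prod_{i\ne j}|x_i-x_j|^{w_{ij}}\quad(s=0),
$$
with $D(x):=0$ if two of the points coincide. The function $D$ is continuous, is homogeneous of degree one, and is a decreasing function of $\sum w_{ij}k_s(x_i,x_j)$. Let
$$D(K):=\max\{D(x)\mid x\in K^N\}.$$
For equal weights, $D(K)\ge D(K')$ means exactly that $\mathcal E_s(K,N)\le\mathcal E_s(K',N)$.

When all points but the $i$th are held fixed, $D$ is a smooth function, with negative derivative, of the potential
$$U_i(y):=\sum_{j\ne i}w_{ij}k_s(y,x_j).$$
Let $e_j$ be the unit vector pointing from $x_j$ to $y$. There are numbers $c_j=c_j(y)>0$ such that, for every unit vector $\xi$,
\begin{equation}\label{hess}
\nabla^2U_i(\xi,\xi)=\sum_{j\ne i}c_j\big((s+2)(e_j\cdot\xi)^2-1\big),\qquad
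\Delta U_i=(s+2-n)\sum_{j\ne i}c_j .
\end{equation}

\begin{lemma}\label{lem:fill}
Suppose $0\le s\le n-2$, and let $\widehat K$ be the union of $K$ with the bounded components of its complement. Then $D(\widehat K)=D(K)$. In particular $D(B)=D(S^{n-1})$.
\end{lemma}

\begin{proof}
The potential $U_i$ is superharmonic on $\R^n$. Its minimum over the closure of a bounded component of $\R^n\setminus K$ is therefore attained on $K$. So the points of a configuration in $\widehat K$ can be moved into $K$, one at a time, without decreasing $D$.
\end{proof}

\subsection{Variational capacity}
For $1<p<n$ put $q:=(n-p)/(p-1)$ and
$$
C_p(K):=\inf\Big\{\int|\nabla\varphi|^p\ \Big|\ \varphi\in C_c^\infty(\R^n),\ \varphi\ge1\text{ on }K\Big\}.
$$
Define radii $r_p(K)$ and $r_1(K)$ by
$$
C_p(K)=\omega\,q^{p-1}r_p(K)^{n-p},\qquad P(K)=\omega\, r_1(K)^{n-1}.
$$
They increase with $K$, scale linearly, and equal $1$ for $K=B$. Also $r_2(K)=\Cp_{n-2}(K)$. The admissible exponents will be those up to
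\begin{equation}\label{sp}
s_p:=\begin{cases} n-4+p,& 1\le p\le2,\\ q,& 2\le p<n.\end{cases}
\end{equation}
For $p>1$ we have $s_p=\min\{n-4+p,\,q\}$ and $0<s_p\le n-2$.

We use the following standard facts. A $p$-harmonic function $u$, that is, a continuous weak solution of $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$, is of class $C^1$ and obeys the comparison principle and the strong maximum principle (see \cite{Lew,Lq}). Near a point where $\nabla u\ne0$ it is smooth and satisfies
\begin{equation}\label{plap}
\Delta u+(p-2)\nabla^2u(\nu,\nu)=0,\qquad \nu:=\nabla u/|\nabla u|.
\end{equation}
Call $K$ {\em regular} if it is the closure of a bounded open set with smooth boundary and its complement is connected. A regular set has a {\em $p$-capacitary potential}. This is a continuous function $u:\R^n\to(0,1]$ that equals $1$ exactly on $K$, is $p$-harmonic off $K$, and satisfies
\begin{equation}\label{asym}
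\lim_{|y|\to\infty}|y|^q\,u(y)=r_p(K)^q
\end{equation}
(see \cite{KV} and \cite[Section 2]{AFM}).

The next lemma replaces (\ref{plap}) at critical points. It is a known viscosity property (cf.\ \cite{JLM}), and we include its short proof.

\begin{lemma}\label{lem:touch}
Suppose $u$ is $p$-harmonic and $\varphi$ is $C^2$ near $y_0$, with $u\le\varphi$, $u(y_0)=\varphi(y_0)$ and $\nabla\varphi(y_0)=0$. Then
$\Delta\varphi(y_0)+(p-2)\nabla^2\varphi(y_0)(\xi,\xi)\ge0$ for some unit vector $\xi$.
\end{lemma}

\begin{proof}
Suppose not, and take $y_0=0$. Choose a small $\eps>0$ such that $A:=\nabla^2\varphi(0)+\eps I$ is invertible and $\operatorname{tr}A+(p-2)A\xi\cdot\xi<0$ for all unit vectors $\xi$. The polynomial $Q(y):=u(0)+\frac12Ay\cdot y$ satisfies $\operatorname{div}(|\nabla Q|^{p-2}\nabla Q)<0$ for $y\ne0$. Since $|\nabla Q|^{p-1}$ is bounded near $0$, it is a weak supersolution across $0$ as well. On a small sphere about $0$ we have $u\le Q-c$ with $c>0$. The comparison principle gives $u(0)\le Q(0)-c$, which is false.
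\end{proof}

\section{Reduction to a problem in the exterior of $K$}

We first show that a counterexample to the inequality $D(K)\ge r_p(K)D(B)$ would produce an unconstrained minimum of a smooth function. For $M>0$ consider the smoothed minimum
$$
m_M(t_1,\dots,t_N):=-\frac1M\log\Big(\frac1N\sum_{i}e^{-Mt_i}\Big),\qquad m_\infty(t):=\min_it_i .
$$
It satisfies $m_\infty\le m_M\le m_\infty+(\log N)/M$ and $m_M\le\max_i t_i$. Adding a constant to every $t_i$ adds the same constant to $m_M$. Thus
\begin{equation}\label{soft}
\partial_im_M>0,\qquad \sum_i\partial_im_M=1,\qquad \sum_j\partial_i\partial_jm_M=0 .
\end{equation}

\begin{proposition}\label{prop:red}
Let $1<p<n$ and $0\le s<s_p$. Suppose $K$ is regular, $r_p(K)=1$ and $D(K)<D(B)$. Let $u$ be the $p$-capacitary potential of $K$. Then there are $c,\eps,M\in(0,\infty)$ such that, with $\psi(t):=ct+\eps t^2$, the function
$$
\Theta_M(x):=D(x)^{-q}-\psi\big(m_M(u(x_1),\dots,u(x_N))\big)
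$$
attains its minimum over $(\R^n)^N$ at a configuration of distinct points satisfying
$$x_i\notin K\quad\text{and}\quad\nabla u(x_i)\ne0\qquad(i=1,\dots,N).$$
\end{proposition}

\begin{proof}
Choose $c$ and $\eps$ with
$$D(B)^{-q}<c<c+\eps<D(K)^{-q}.$$
Then $\Theta_\infty>0$ on $K^N$. By Lemma~\ref{lem:fill} there is a configuration $a$ on $S^{n-1}$ with $D(a)=D(B)$. By (\ref{asym}),
$$
\Theta_\infty(\rho a)=\big(D(B)^{-q}-c+o(1)\big)\rho^{-q}\qquad(\rho\to\infty).
$$
Hence $\inf\Theta_M\le\inf\Theta_\infty=:-2\eta<0$ for every $M$.

If $\Theta_M(x)\le-\eta$, then $D(x)^{-q}\le\psi(1)$ and $\psi(m_M)\ge\eta$. For large $M$ the second inequality bounds $\min_iu(x_i)$ from below, so the points $x_i$ lie in a fixed ball. The first inequality then keeps them a fixed distance apart. Therefore $\Theta_M$ has a minimizer $x^M$ in a fixed compact set of configurations of distinct points. Since $\Theta_M-\Theta_\infty\to0$ uniformly, a sequence of these minimizers converges to a minimizer $x^\infty$ of $\Theta_\infty$.

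We claim that all the values $u(x_i^\infty)$ are equal. If $u(x_i^\infty)$ exceeded the smallest of them, then small displacements of the $i$th point would leave $m_\infty$ unchanged. That point would be a local minimum of $U_i$. This is impossible, because $s<n-2$ gives $\Delta U_i<0$ by (\ref{hess}). The common value is less than $1$, since $\Theta_\infty>0$ on $K^N$. We may therefore fix $M$ so that all points of $x:=x^M$ lie outside $K$.

It remains to show that $\nabla u(x_i)\ne0$. Hold the other points fixed and move the $i$th to $y$. Then $\Theta_M=F(U_i(y))-J(u(y))$, where $F$ and $J$ are smooth with positive derivatives. By minimality,
$$
u\le\varphi:=J^{-1}\big(F(U_i)-\Theta_M(x)\big)\quad\text{near $x_i$, with equality at $x_i$.}
$$
Suppose $\nabla u(x_i)=0$. Then $\nabla\varphi(x_i)=0$ and $\nabla U_i(x_i)=0$, so $\nabla^2\varphi(x_i)$ is a positive multiple of $\nabla^2U_i(x_i)$. By (\ref{hess}), for every unit vector $\xi$,
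$$
\Delta U_i+(p-2)\nabla^2U_i(\xi,\xi)\le\Big(\sum_{j\ne i}c_j\Big)\cdot
\begin{cases}s+4-n-p,&p\le2,\\ (p-1)(s-q),&p\ge2.\end{cases}
$$
The right side is negative because $s<s_p$. This contradicts Lemma~\ref{lem:touch}.
\end{proof}

\section{Concavity}

We now show that the minimum found in Proposition~\ref{prop:red} cannot exist. Let $e_1,\dots,e_n$ now denote the standard basis, and let $\mathcal A$ be the set of antisymmetric matrices $e_k\otimes e_l-e_l\otimes e_k$, $k<l$. Lagrange's identity gives
\begin{equation}\label{lagr}
\sum_{A\in\mathcal A}(Av)\otimes(Av)=|v|^2I-v\otimes v\qquad(v\in\R^n).
\end{equation}

Let $x_1,\dots,x_N$ be distinct points and let $V_1,\dots,V_N$ be any vectors. For each pair $i\ne j$ write
$$
z:=x_i-x_j,\qquad v:=V_i-V_j,\qquad \alpha:=\frac{v\cdot z}{|z|^2},\qquad \gamma^2:=\frac{|v|^2}{|z|^2}-\alpha^2\ge0 .
$$
Let $\langle\cdot\rangle$ denote the average over pairs with weights proportional to $w_{ij}|z|^{-s}$. For a matrix $A$ put
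$$
\ell_A(\tau):=\log D(x_1+\tau AV_1,\dots,x_N+\tau AV_N).
$$
All derivatives in $\tau$ below are taken at $\tau=0$.

\begin{lemma}\label{lem:second}
We have $\ell_I'=\langle\alpha\rangle$ and
\begin{align}
\ell_I''&=\langle\gamma^2\rangle-(s+1)\langle\alpha^2\rangle+s\langle\alpha\rangle^2,\label{lI}\\
\sum_{A\in\mathcal A}\ell_A''&=(n-1)\langle\alpha^2\rangle+(n-3-s)\langle\gamma^2\rangle+s\sum_{A\in\mathcal A}(\ell_A')^2.\label{lA}
\end{align}
\end{lemma}

\begin{proof}
For any matrix $A$ and any $s\ge0$, differentiation gives
$$
\ell_A'=\Big\langle\frac{Av\cdot z}{|z|^2}\Big\rangle,\qquad
\ell_A''=\Big\langle\frac{|Av|^2}{|z|^2}-(s+2)\frac{(Av\cdot z)^2}{|z|^4}\Big\rangle+s(\ell_A')^2 .
$$
The choice $A=I$ yields (\ref{lI}). By (\ref{lagr}),
$$
\sum_{A\in\mathcal A}\frac{|Av|^2}{|z|^2}=(n-1)(\alpha^2+\gamma^2),\qquad
\sum_{A\in\mathcal A}\frac{(Av\cdot z)^2}{|z|^4}=\gamma^2,
$$
and (\ref{lA}) follows.
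\end{proof}

Combining Proposition~\ref{prop:red} with Lemma~\ref{lem:second}, we obtain our first main result.

\begin{theorem}\label{thm:p}
Let $n\ge3$, $1<p<n$ and $0\le s\le s_p$. For every nonempty compact set $K\subset\R^n$, every $N\ge2$ and all weights $w_{ij}$,
\begin{equation}\label{Dp}
D(K)\ge r_p(K)\,D(B).
\end{equation}
In particular, among compact sets of a given positive $p$-capacity, the ball has the largest $N$-point $s$-energy.
\end{theorem}

\begin{proof}
Suppose first that $s<s_p$ and that $K$ is regular. By scaling we may assume $r_p(K)=1$. If (\ref{Dp}) fails, let $x$ be the minimizer of $\Theta_M$ given by Proposition~\ref{prop:red}, and put
$$
V_i:=\frac{\nabla u(x_i)}{|\nabla u(x_i)|^2}.
$$
For $A=I$ and for $A\in\mathcal A$, restrict $\Theta_M$ to the line $\tau\mapsto(x_i+\tau AV_i)_{i}$. Write the restriction as $G_A(\tau)-\Psi_A(\tau)$, where $G_A:=e^{-q\ell_A}$. It is smooth near $\tau=0$ and has a minimum there, so
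\begin{equation}\label{cond}
G_A'=\Psi_A',\qquad G_A''\ge\Psi_A''.
\end{equation}

The first derivative of $u(x_i+\tau AV_i)$ does not depend on $i$: it is $1$ for $A=I$ and $0$ for $A\in\mathcal A$. By (\ref{soft}), therefore, the second derivatives of $m_M$ do not contribute to $\Psi_A''$. Writing $\lambda_i:=\psi'\,\partial_im_M$, we find
\begin{align*}
\Psi_I''&=2\eps+\sum_i\lambda_i\nabla^2u(x_i)(V_i,V_i),\\
\Psi_A'&=0,\qquad \Psi_A''=\sum_i\lambda_i\nabla^2u(x_i)(AV_i,AV_i)\qquad(A\in\mathcal A).
\end{align*}
By (\ref{lagr}) and (\ref{plap}), at the point $x_i$,
\begin{multline*}
\nabla^2u(V_i,V_i)+\frac1{p-1}\sum_{A\in\mathcal A}\nabla^2u(AV_i,AV_i)\\
=\frac{|V_i|^2}{p-1}\big(\Delta u+(p-2)\nabla^2u(\nu,\nu)\big)=0 .
\end{multline*}
Hence
\begin{equation}\label{psisum}
\Psi_I''+\frac1{p-1}\sum_{A\in\mathcal A}\Psi_A''=2\eps>0 .
\end{equation}

Next, $G_A''=qD(x)^{-q}\big(q(\ell_A')^2-\ell_A''\big)$, and (\ref{cond}) shows that $\ell_A'=0$ for $A\in\mathcal A$. Since $(n-1)/(p-1)=q+1$, Lemma~\ref{lem:second} gives
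\begin{multline}\label{Gsum}
G_I''+\frac1{p-1}\sum_{A\in\mathcal A}G_A''\\
=-qD(x)^{-q}\Big[(q-s)\big(\langle\alpha^2\rangle-\langle\alpha\rangle^2\big)+\frac{n-4+p-s}{p-1}\,\langle\gamma^2\rangle\Big].
\end{multline}
Because $s\le\min\{q,\,n-4+p\}$, the right side is at most $0$. This contradicts (\ref{cond}) and (\ref{psisum}). Thus (\ref{Dp}) holds for regular sets.

For a general $K$, choose compact sets $K_j$ decreasing to $K$, each the closure of a bounded open set with smooth boundary. The sets $\widehat K_j$ are regular, so Lemma~\ref{lem:fill} gives
$$
D(K_j)=D(\widehat K_j)\ge r_p(\widehat K_j)D(B)\ge r_p(K)D(B).
$$
The continuity of $D$ implies $D(K_j)\to D(K)$. Finally, $D(x)$ is jointly continuous in $x$ and $s>0$. So $D(K)$ and $D(B)$ are continuous in $s>0$, and the case $s=s_p$ follows by a limit.
\end{proof}

We have $s_2=n-2$. Moreover, by the Poincar\'e--Faber--Szeg\H o inequality (see \cite{PS,Lau}), $r_2(K)$ is at least the radius of the ball with the same volume as $K$. This yields the following.

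\begin{corollary}\label{cor:newton}
Let $0\le s\le n-2$ and $N\ge2$. Among compact sets in $\R^n$ of a given positive Newtonian capacity, and also among those of a given positive volume, the ball has the largest $N$-point $s$-energy. In particular, {\rm(\ref{thomson})} holds.
\end{corollary}

\noindent
{\bf Remark:}
It is known that $\mathcal E_1(S^2,N)\le N^2-cN^{3/2}$ for some $c>0$, and that the order $N^{3/2}$ is exact (see \cite{KS}). By (\ref{thomson}), every compact set $K\subset\R^3$, however irregular, satisfies
$$\Cp_1(K)\,\mathcal E_1(K,N)\le N^2-cN^{3/2}$$
with the same constant $c$, provided $\Cp_1(K)>0$.

\section{The limit $p\to1$}

As $p\to1$, the $p$-capacity recovers the enclosing area. We need only one half of this known fact (cf.\ \cite{AFM}).

\begin{lemma}\label{lem:pto1}
For every compact set $K$ we have $\liminf_{p\to1}r_p(K)\ge r_1(K)$.
\end{lemma}

\begin{proof}
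Let $1<p\le2$, $p^*:=np/(n-p)$ and $b:=p(n-1)/(n-p)$. Suppose $\varphi\in C_c^\infty(\R^n)$ and $\varphi\ge1$ on $K$. By Sard's theorem, the level set $\{\varphi=t\}$ has area at least $P(K)$ for almost every $t\in(0,1)$. The coarea formula and the inequalities of H\"older and Sobolev give
$$
P(K)\le b\int|\varphi|^{b-1}|\nabla\varphi|\le b\,\|\varphi\|_{p^*}^{b-1}\|\nabla\varphi\|_p\le b\,S^{b-1}\|\nabla\varphi\|_p^{b},
$$
where $S$ depends only on $n$. Taking the infimum over $\varphi$, we get
$$
\omega\, r_1(K)^{n-1}\le b\,S^{b-1}\big(\omega q^{p-1}\big)^{b/p}\,r_p(K)^{n-1}.
$$
As $p\to1$, both $b$ and $q^{p-1}$ tend to $1$.
\end{proof}

If $s\le n-3$, then $s<s_p$ for every $p\in(1,2]$. Theorem~\ref{thm:p} and Lemma~\ref{lem:pto1} therefore prove the result announced in (\ref{main}).\begin{theorem}\label{thm:area}
Let $n\ge3$ and $0\le s\le n-3$. For every nonempty compact set $K\subset\R^n$, every $N\ge2$ and all weights $w_{ij}$,
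$$D(K)\ge r_1(K)\,D(B).$$
In particular, if $P(K)\ge\omega$, then $\mathcal E_s(K,N)\le\mathcal E_s(S^{n-1},N)$ for every $N$.
\end{theorem}

\noindent
{\bf Remark:}
Suppose $\Sigma$ bounds a convex body and $\Omega\supset\Sigma$ is a bounded open set. The nearest-point projection onto the body does not increase distances, and it maps the part of $\partial\Omega$ outside the body onto $\Sigma$. It follows that $P(\Sigma)=\area(\Sigma)$. Thus every convex surface of area $4\pi$ in $\R^3$ carries $N$ points whose product of mutual distances is at least that of the best $N$ points on $S^2$.

\medskip
The freedom in the weights lets us control all pairs of points simultaneously. By a {\em random map} from $B$ to $K$ we mean a Radon probability measure on the compact product space $K^B$. Expectation is denoted by $\mathbb E$.

\begin{corollary}\label{cor:map}
Suppose $1\le p<n$, $0\le s\le s_p$ and $r_p(K)\ge1$. Then there is a random map $\Phi:B\to K$ such that
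$$
\mathbb E\,k_s(\Phi(a),\Phi(a'))\le k_s(a,a')\qquad\text{for all distinct }a,a'\in B .
$$
\end{corollary}

\begin{proof}
The kernel is lower semicontinuous and bounded below on $K\times K$. So each of the required inequalities defines a closed subset of the weak-star compact set of random maps. It therefore suffices to treat finitely many distinct points $a_1,\dots,a_N$.

Let $\mathcal C$ be the set of real vectors $(c_{ij})_{i<j}$ for which some random configuration $y\in K^N$ satisfies $\mathbb E\,k_s(y_i,y_j)\le c_{ij}$ for all $i<j$. This set is nonempty, convex and closed. It is bounded below in each coordinate, and it is stable under increasing the coordinates.

Suppose $c^0:=(k_s(a_i,a_j))_{i<j}$ is not in $\mathcal C$. Then some vector $w\ge0$ satisfies $\inf_{c\in\mathcal C}w\cdot c>w\cdot c^0$. Since $\mathcal C$ is bounded below, we may increase the entries of $w$ slightly to make them all positive, and then normalize them. For these weights $D(K)<D(a)\le D(B)$. This contradicts Theorem~\ref{thm:p} or Theorem~\ref{thm:area}.
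\end{proof}

By Jensen's inequality, the energy comparisons above extend to every kernel that is a concave nondecreasing function of $k_s$. For example, with $s=0$ they extend to the problem of maximizing $\sum|x_i-x_j|^\beta$ for any $\beta>0$.

\section{Continuous minimum energy problems}

Letting $N\to\infty$ in Theorem~\ref{thm:area}, and using $V_0(S^2)=\frac12-\log2$, we obtain the following.

\begin{corollary}\label{cor:cap}
If $0\le s\le n-3$ and $K\subset\R^n$ is compact, then
$$\Cp_s(K)\ge r_1(K)\,\Cp_s(S^{n-1}).$$
In particular, $P(K)\le\pi e\,\Cp_0(K)^2$ for every compact $K\subset\R^3$.
\end{corollary}

In the rest of the paper we show that the range of $s$ cannot be enlarged, and we examine the case of equality. Put $d:=n-1$. Recall that a compact set of positive $s$-capacity has a unique {\em equilibrium measure}, the probability measure of least energy \cite[Section 4.4]{BHS}.

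\begin{lemma}\label{lem:conv}
Let $\mu$ be the equilibrium measure of a compact set $K$ of positive $s$-capacity. Suppose $\mu_k$ are positive measures on $K$ with $\mu_k(K)\to1$ and $\limsup I_s(\mu_k)\le I_s(\mu)$. If $W$ is bounded on $K\times K$ and continuous off the diagonal, then
$$
\iint \frac{W(x,y)}{|x-y|^{s}}\,d\mu_k\,d\mu_k\to\iint \frac{W(x,y)}{|x-y|^{s}}\,d\mu\,d\mu .
$$
\end{lemma}

\begin{proof}
By lower semicontinuity and uniqueness, $\mu_k\to\mu$ weak-star and $I_s(\mu_k)\to I_s(\mu)$. So the measures $|x-y|^{-s}\mu_k\otimes\mu_k$ converge to $|x-y|^{-s}\mu\otimes\mu$ on continuous functions supported off the diagonal, and their total masses converge as well. The limit does not charge the diagonal. Hence a small neighborhood of the diagonal has small mass for all large $k$, and the claim follows.
\end{proof}

\subsection{The range of $s$}

\begin{theorem}\label{thm:sharp}
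Let $n\ge3$ and $n-3<s<n-1$. There is a smooth convex surface $\Sigma\subset\R^n$ of area $\omega$ with $\Cp_s(\Sigma)<\Cp_s(S^{n-1})$. Consequently
$$\mathcal E_s(\Sigma,N)>\mathcal E_s(S^{n-1},N)\ge\mathcal E_s(B,N)$$
for all large $N$.
\end{theorem}

\begin{proof}
Let $\sigma$ be normalized area on $S^d$, which is the equilibrium measure of $S^d$, and put $V:=I_s(\sigma)$. On spherical harmonics of degree $j$, the kernel $k_s$ acts on $L^2(\sigma)$ as multiplication by $Va_j$ (see \cite{BHS,L}), where
$$
a_j=\frac{\Gamma(j+s/2)\,\Gamma(d-s/2)}{\Gamma(s/2)\,\Gamma(j+d-s/2)}\asymp j^{s-d}.
$$
Fix a real spherical harmonic $Y$ of degree $l\ge1$ with $\int Y^2d\sigma=1$, and let
$$\Sigma_\eps:=\{e^{\eps Y(\xi)}\xi\mid\xi\in S^d\}.$$
In the error terms below, $l$ is fixed and $\eps\to0$. For small $\eps$ the surface is convex, and its area is $\omega\int e^{d\eps Y}(1+\eps^2|\nabla Y|^2)^{1/2}d\sigma$. Hence
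\begin{equation}\label{areaexp}
\log r_1(\Sigma_\eps)=\Big(\frac d2+\frac{l(l+d-1)}{2d}\Big)\eps^2+O(\eps^3).
\end{equation}

The function $W(\xi,\eta):=(Y(\xi)-Y(\eta))^2/|\xi-\eta|^2$ is bounded, and
$$
\big|e^{\eps Y(\xi)}\xi-e^{\eps Y(\eta)}\eta\big|^2=e^{\eps(Y(\xi)+Y(\eta))}\,|\xi-\eta|^2\big(1+\eps^2W+O(\eps^4)\big).
$$
Put $f:=e^{s\eps Y/2}$. Project the equilibrium measure of $\Sigma_\eps$ radially to $S^d$ and divide it by $f$. Call the result $\mu_\eps$. Then $\int f\,d\mu_\eps=1$ and
$$
V_s(\Sigma_\eps)=I_s(\mu_\eps)\big(1+O(\eps^4)\big)-\frac{s\eps^2}2\iint\frac{W}{|\xi-\eta|^s}\,d\mu_\eps\,d\mu_\eps .
$$
Since $V_s(\Sigma_\eps)=V+O(\eps)$, Lemma~\ref{lem:conv} applies. The last integral therefore tends to
$$J_l:=\iint W|\xi-\eta|^{-s}\,d\sigma\, d\sigma .$$
Let $f_j$ be the component of $f$ of degree $j$. The Cauchy--Schwarz inequality gives
$$
1\le I_s(\mu_\eps)\sum_{j\ge0}\frac{\|f_j\|_2^2}{Va_j}
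=\frac{I_s(\mu_\eps)}V\Big(1+\frac{s^2}4\Big(1+\frac1{a_l}\Big)\eps^2+O(\eps^3)\Big).
$$
The expansion is valid because $f$ depends smoothly on $\eps$ in $C^\infty(S^d)$ and $1/a_j$ grows polynomially. Combining these estimates, we find
\begin{equation}\label{capexp}
\log\frac{\Cp_s(\Sigma_\eps)}{\Cp_s(S^d)}\le\Big(\frac s4\Big(1+\frac1{a_l}\Big)+\frac{J_l}{2V}\Big)\eps^2+o(\eps^2).
\end{equation}

We now compare the coefficients as $l\to\infty$. Since $s>d-2$, we have $1/a_l=o(l^2)$. Let $P_l$ be the Gegenbauer polynomial for $S^d$ with $P_l(1)=1$. The Funk--Hecke formula gives
$$
J_l=2\int\frac{1-P_l(\xi\cdot\eta)}{|\xi-\eta|^{s+2}}\,d\sigma(\eta),\qquad
0\le1-P_l(\xi\cdot\eta)\le\min\Big\{2,\ \frac{l(l+d-1)}{2d}|\xi-\eta|^2\Big\}.
$$
As $s<d$, dominated convergence shows that $J_l=o(l^2)$. For large $l$ the coefficient in (\ref{capexp}) is thus smaller than the one in (\ref{areaexp}). Fix such an $l$, take $\eps$ small, and rescale $\Sigma_\eps$ to have area $\omega$.
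\end{proof}

\noindent
{\bf Remark:}
For $s\ge n-1$ the set $K=S^{n-1}$ itself violates (\ref{main}) for large $N$, because its minimal energy has a larger order of growth than that of $B$ (see \cite{BHS}). So (\ref{main}) holds for all $K$ and $N$ precisely when $s\le n-3$.

\subsection{The case of equality}
On a smooth surface, the computation of Section 4 can be made directly at $p=1$. It then says that the ratio $\Cp_s/r_1$ does not increase under inverse mean curvature flow. We use it to identify the smooth convex extremals.

\begin{theorem}\label{thm:eq}
Let $0\le s\le n-3$, and let $\Sigma\subset\R^n$ be a smooth closed convex surface with positive principal curvatures. If $\Cp_s(\Sigma)=r_1(\Sigma)\Cp_s(S^{n-1})$, then $\Sigma$ is a sphere.
\end{theorem}

\begin{proof}
Let $\nu$ be the outer unit normal, $H>0$ the sum of the principal curvatures, and $\mu$ the equilibrium measure of $\Sigma$. For a probability measure $\mu'$ of finite energy, define $D(\mu')$ from $I_s(\mu')$ in the way $\Cp_s$ is defined from $V_s$. Let $\langle\cdot\rangle_{\mu'}$ be the average with respect to $|x-y|^{-s}\mu'\otimes\mu'$, and write $\langle\cdot\rangle$ when $\mu'=\mu$. For a smooth vector field $X$ put
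$$\alpha_X(x,y):=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$

We first compute $\langle\alpha_X\rangle$. The map $x\mapsto x+\tau X(x)$ multiplies distances by $1+\tau\alpha_X+O(\tau^2)$, uniformly. Let $\Sigma_\tau$ be the image of $\Sigma$, and let $\mu_\tau$ be the pull-back to $\Sigma$ of its equilibrium measure. Then $D(\mu_\tau)\to D(\mu)$, and Lemma~\ref{lem:conv} gives
$$
\log\Cp_s(\Sigma_\tau)=\log D(\mu_\tau)+\tau\langle\alpha_X\rangle_{\mu_\tau}+O(\tau^2)
\le\log\Cp_s(\Sigma)+\tau\langle\alpha_X\rangle+o(\tau).
$$
On the other hand $\Sigma_\tau$ is convex for small $\tau$. By Corollary~\ref{cor:cap} and the hypothesis,
$$
\log\Cp_s(\Sigma_\tau)\ge\log\Cp_s(\Sigma)+\frac{\tau}{d\,\area(\Sigma)}\int_\Sigma H\,X\cdot\nu+O(\tau^2).
$$
Both signs of $\tau$ are allowed, so
\begin{equation}\label{first}
\langle\alpha_X\rangle=\frac1{d\,\area(\Sigma)}\int_\Sigma H\,X\cdot\nu .
\end{equation}
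The left side vanishes when $X=0$ on the support of $\mu$. Since $H>0$, the support must be all of $\Sigma$.

Now take $V:=\nu/H$ and $\alpha:=\alpha_V$, and define $\gamma$ from $V$ as in Section 4. By (\ref{first}), $\langle\alpha\rangle=1/d$. For $A\in\mathcal A$ the field $AV$ is tangent to $\Sigma$. Move each point $x$ for time $\tau$ along the geodesic of $\Sigma$ with initial velocity $AV(x)$. The image of $\mu$ stays on $\Sigma$, so its value of $\log D$ has a maximum at $\tau=0$. By (\ref{lagr}), the initial accelerations of these geodesics, summed over $A\in\mathcal A$, equal $-H|V|^2\nu=-V$.

The motion is smooth in $(x,\tau)$, so we may differentiate under the integral sign. The first derivatives vanish. The sum of the second derivatives is given by (\ref{lA}), with an extra term $-\langle\alpha\rangle$ from the accelerations. Hence
$$
d\,\langle\alpha^2\rangle+(n-3-s)\langle\gamma^2\rangle-\langle\alpha\rangle\le0 .
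$$
It follows that $\langle\alpha^2\rangle\le1/d^2=\langle\alpha\rangle^2$. Since $\mu$ has full support, $\alpha=1/d$ at every pair of distinct points of $\Sigma$.

Thus $Z(x):=V(x)-x/d$ satisfies $(Z(x)-Z(y))\cdot(x-y)=0$ on $\Sigma\times\Sigma$. A simplex is infinitesimally rigid, so $Z$ agrees at $n+1$ affinely independent points of $\Sigma$ with a field $Tx+v$, where $T$ is antisymmetric. At any $x\in\Sigma$, the difference $Z(x)-Tx-v$ is orthogonal to the vectors joining $x$ to those points, so it is zero.

As $V$ is normal, the $1$-form $(x/d+Tx+v)\cdot dx$ vanishes on $\Sigma$, and so does its exterior derivative. That is, the bilinear form of $T$ vanishes on every tangent hyperplane. Every hyperplane is parallel to a tangent hyperplane, and $n\ge3$, so $T=0$. Therefore $x/d+v$ is normal to $\Sigma$ at each $x$, and $\Sigma$ is a sphere.
\end{proof}

We have not determined the cases of equality for general compact sets, or for finite $N$.

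\end{document}
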